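# When does one curve determine a continuous t-norm?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauza-Llompart, Fernandez-Peralta and Munar reduced the problem of finding all continuous t-norms with T(x,p(x)) = f(x) to a functional equation, under a "suitable path" hypothesis, and left the equation unsolved. We remove the hypothesis and prove existence and uniqueness theorems for the equation. If p(1) < 1, or if p is the identity near 1, every admissible f has a continuum of completions. For every other p, a generic f has exactly one completion and a dense set of f have none. At a nondegenerate corner, under a Dini condition, completions exist and uniqueness is decided by whether log p′(1)/log f′(1) is irrational. Existence can fail for C¹ data, but it holds for all data analytic at 1.

## 1. Introduction

### Setting

A *path* is a continuous nondecreasing map p:[0,1]→[0,1] with p((0,1)) ⊂ (0,1). Put q = p(1). Following [2], a *p-curve* is a continuous f:[0,1]→[0,q] such that

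- f(1) = q;
- for some c∈[0,1), f vanishes on [0,c] and is strictly increasing on [c,1];
- f(x) < min{x,p(x)} for 0<x<1.

Let 𝓕ₚ be the set of p-curves with the uniform metric. A *completion* of f is a continuous t-norm T with T(x,p(x)) = f(x) for all x.

Every completion is Archimedean [2, Proposition 3.3]. The continuous Archimedean t-norms are exactly the maps T(x,y) = t⁻¹(min{t(0), t(x)+t(y)}), where t:[0,1]→[0,∞] is continuous and strictly decreasing with t(1) = 0. The *generator* t is unique up to a positive factor [5, Theorem 5.1]. By a *generator for f* we mean a generator of a completion of f.

On [0,q] define α = (f|[c,1])⁻¹ and β = p∘α. Both maps exceed the identity on (0,q). The basic equation is

$$t(y)=t(\alpha y)+t(\beta y),\qquad 0<y<q. \tag{1}$$

### Previous results

The diagonal and the horizontal sections are classical. Each has infinitely many completions, obtained by choosing the generator freely on one interval [1, Theorems 3.8.2 and 3.8.4].

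The best general result I know is [2, Theorem 5.4]. It assumes that p is a *suitable path*, a compatibility condition between p and the f-orbit of a point a. It shows that generators for f then correspond to continuous strictly decreasing solutions of (1) on [a,1] that vanish at 1. It does not decide whether such solutions exist or how many there are. The authors call this the main limitation of their approach. They ask whether, beyond the diagonal, the freedom can be described on a single interval.

Two related bodies of work concern (1).

- If one completion is already known, (1) becomes Cauchy's equation on a curve. There are uniqueness theorems under regularity assumptions on the *unknown* function, such as differentiability at the endpoint. See Zdun [10] and Sablik [8], and see Shalit [9] for related work based on Paneah's maximum principle.
- If α and β are simultaneously conjugate to translations, the nonnegative solutions are described by theorems of Choquet–Deny type [3, 6, 7]; see also [4].

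Below, α and β need not commute, no completion is given in advance, and no differentiability is required of generators.

### New results

**Theorem 1.** Let p be any path and f any p-curve.

(a) Let 0<a<q. Restriction to [a,1] is a bijection from the generators for f onto the continuous strictly decreasing real functions on [a,1] that vanish at 1 and satisfy (1) on [a,q).

(b) Let q<1, and fix a∈(0,q) with a ≥ f(q). Restriction to [q,1] is a bijection from the generators for f onto the continuous strictly decreasing τ:[q,1]→[0,∞) with τ(1) = 0 and Σₙ τ(αβⁿa) < ∞. On [a,q] the generator is

$$t(y)=\tau(q)+\sum_{n\ge0}\tau(\alpha\beta^n y). \tag{2}$$

The main theorem classifies all paths, with no regularity assumption.

**Theorem 2.** Let p be a path.

(a) If p(1)<1, or if p(x) = x for all x near 1, then every p-curve has a continuum of completions.

(b) For every other path, the p-curves with exactly one completion contain a dense G_δ subset of the Baire space 𝓕ₚ. The p-curves with no completion are dense in 𝓕ₚ.

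Now let q = 1. A *word* w is a finite, possibly empty, string in the letters α, β. It acts by composition, and |w| denotes its length. Counting words as strings, put

$$L_z(x)=1+\#\{w: wx<z\},\qquad x,z\in(0,1).$$

Call the corner *hyperbolic* if the left derivatives P = p′(1) and F = f′(1) exist, with P>0 and max{1,P} < F < ∞. The weak inequality F ≥ max{1,P} is automatic. At a hyperbolic corner put λ = log F and μ = log(F/P), and define r>0 by

$$e^{-r\lambda}+e^{-r\mu}=1. \tag{3}$$

A function g is *Dini at 1* if it is C¹ on some [b,1] and |g′(x)−g′(1)| ≤ ω(1−x) there, where ω is nondecreasing and ∫₀¹ ω(u)du/u < ∞.

Let σ(x) = log(x/(1−x)). Give α weight λ and β weight μ, and let ℓ(w) be the total weight of w. Choose letters ξ₁, ξ₂, … independently, equal to α with probability e^{−rλ} and to β with probability e^{−rμ}. Put Wₙ = ξₙ⋯ξ₁.

**Theorem 3.** Suppose that q = 1 and the corner is hyperbolic.

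(a) Suppose that log P/log F is irrational. Then f has at most one completion. It has one if and only if

$$\limsup_{|w|\to\infty}\frac{1-wx}{1-wy}>1\qquad\text{for all }0<x<y<1. \tag{4}$$

Condition (4) holds whenever f is Dini at 1. When (4) holds, the completion is generated by

$$t(x)=\lim_{z\to1}L_z(x)/L_z(1/2),\qquad 0<x<1. \tag{5}$$

(b) Suppose that log P/log F is rational and that p and f are Dini at 1. Write λℤ+μℤ = hℤ with h>0. Then Z(x) = limₙ(σ(Wₙx)−ℓ(Wₙ)) exists. Let 𝒜 be the set of v∈ℝ such that ℙ(Z(x)=v)>0 for some x∈(0,1). The formula

$$t_\Gamma(x)=\mathbb E\,\Gamma(Z(x)),\qquad 0<x<1,$$

puts the generators for f in bijection with the right-continuous strictly decreasing functions Γ:ℝ→(0,∞) that satisfy Γ(s+h) = e^{−rh}Γ(s) and are continuous at every point of 𝒜.

In (b), Γ is determined by its values on [0,h], and every continuous strictly decreasing choice with Γ(h) = e^{−rh}Γ(0) is allowed. So the single-interval question of [2] has a positive answer in the settings of Theorems 1(b) and 3(b). In general the answer is negative: by Theorem 2(b) there is typically no freedom at all.

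As an application, let T have a generator with t(x) ~ C(1−x)^r as x→1. Let p be any path with p(1) = 1 and p′(1) = P∈(0,∞). Then F = (1+P^r)^{1/r}, and log P/log F is irrational for all but countably many P. For all such slopes, **the values of T on this one curve determine T among all continuous t-norms**.

**Theorem 4.** For p(x) = x² there is a p-curve f∈C¹[0,1]∩C^∞(0,1) with no completion and with

$$f'(x)=2^{\sqrt2}+O\big(|\log(1-x)|^{-1}\big)\qquad(x\to1).$$

By Theorem 3(a), the exponent −1 cannot be replaced by −1−ε for any ε>0.

**Theorem 5.** If a path p and a p-curve f agree with convergent power series on a left neighbourhood of 1, then f has a completion.

Theorem 5 includes all non-hyperbolic analytic corners. I do not classify uniqueness at those corners.

## 2. Proof of Theorems 1 and 2(a)

A generator for f satisfies (1), because f>0 on (c,1].

Conversely, let t be a continuous strictly decreasing real solution of (1) on (0,1] with t(1) = 0. Put t(0) = t(0+). The t-norm T generated by t satisfies T(x,p(x)) = f(x) for x>c. The identity holds at c by continuity, and then on [0,c] by monotonicity. So t is a generator for f.

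**Theorem 1(a).** Put γ = min{α,β}. Suppose t is continuous and strictly decreasing on [a′,1] and satisfies (1) on [a′,q), where a′≤a. Let 0<a″<a′ with γ(a″) ≥ a′.

The function t∘α+t∘β is defined, continuous and strictly decreasing on [a″,q), and it equals t on [a′,q). It therefore gives the unique extension of t to [a″,1] that satisfies (1). This extension is continuous and strictly decreasing.

On each [ε,a] the function γ(y)−y has a positive lower bound, so finitely many steps reach ε. Hence t extends uniquely to (0,1]. ∎

**Theorem 1(b).** We have α([a,q]) ⊂ [q,1], β([a,q]) ⊂ [a,q], αq = 1 and βq = q. Also βⁿy→q for y∈[a,q]. For a generator t, iteration of (1) gives

$$t(y)=t(\beta^Ny)+\sum_{n<N}t(\alpha\beta^ny).$$

This proves (2) and the summability condition.

Conversely, given τ, the series in (2) is dominated termwise by its value at a. So it is continuous on [a,q]. It vanishes at q. Its terms are nonincreasing and the first is strictly decreasing. Thus (2) and τ together define a continuous strictly decreasing function on [a,1], which satisfies (1) on [a,q). Part (a) applies. ∎

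**Theorem 2(a).** Let q<1. The points xₙ = αβⁿa tend to 1 and increase strictly as long as they are less than 1. Hence there is an admissible τ with τ(xₙ) ≤ 2⁻ⁿ. Its powers τ^k, for real k≥1, are admissible and pairwise non-proportional.

If p is the identity on [a,1], then α = β there. Choose any continuous strictly decreasing t on [a,αa] with t(a) = 2 and t(αa) = 1. Extend it by t(αⁿy) = 2⁻ⁿt(y) and t(1) = 0, and apply Theorem 1(a). ∎

## 3. Monotone solutions and rigidity

From now on q = 1. Then α and β map (0,1) into itself, and wx ≥ γ^{|w|}x → 1 as |w|→∞.

A *weak solution* is a nonincreasing t:(0,1)→(0,∞) satisfying (1). Equation (1) gives t(1−) = 0 and t > t∘α. So the generators for f are exactly the continuous strictly decreasing weak solutions.

Iteration gives t = Σ_{|w|=k} t∘w. Hence two solutions that agree near 1 agree everywhere. Also, for x<y,

$$t(wx)>t(wy)\text{ for some word }w\quad\Longrightarrow\quad t(x)>t(y). \tag{6}$$

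For x≤a, let S(x,a) be the finite set of words along which the orbit of x reaches [a,1) for the first time at the last step. Every infinite sequence of letters begins with exactly one of these words. Therefore

$$t(y)=\sum_{w\in S(x,a)}t(wy)\quad\text{for all }y,\qquad a\le wx\le\max\{\alpha a,\beta a\}\quad(w\in S(x,a)). \tag{7}$$

**Lemma 6.** A weak solution exists. If it is unique up to a factor, it is given by (5).

*Proof.* The function L_z is nonincreasing. It satisfies (1) at points x<z and equals 1 at points x≥z. Hence L_z ≤ 2L_z∘γ. If x<y≤γⁿx, then L_z(y) ≤ L_z(x) ≤ 2ⁿL_z(y).

So L_z/L_z(1/2) is locally bounded away from 0 and ∞, uniformly in z. By Helly's selection theorem, every sequence z→1 has a subsequence along which it converges pointwise. Each limit is a weak solution with value 1 at 1/2. ∎

Fix any λ,μ>0. Define r by (3), and put Λ = λℤ+μℤ, M = 1+max{λ,μ} and κ = min{λ,μ}/2. For 0<δ<1, a *δ-chart* for f is an increasing homeomorphism φ:ℝ→(0,1) such that φ(−1/δ) > 1−δ and

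$$|\varphi^{-1}\alpha\varphi(s)-s-\lambda|<\delta,\qquad |\varphi^{-1}\beta\varphi(s)-s-\mu|<\delta\qquad(|s|\le1/\delta).$$

**Lemma 7.** Let φₙ be δₙ-charts with δₙ→0, let t be a weak solution, and put Gₙ(s) = t(φₙ(s))/t(φₙ(0)). Every subsequence of (Gₙ) has a further subsequence that converges, at the continuity points of the limit, to a positive nonincreasing right-continuous Γ with

$$\Gamma(s+d)=e^{-rd}\,\Gamma(s)\qquad(s\in\mathbb R,\ d\in\Lambda). \tag{8}$$

If λ/μ is irrational, then Gₙ(s)→e^{−rs} locally uniformly.

*Proof.* For large n we have Gₙ(s) ≤ 2Gₙ(s+κ) when |s| ≤ 1/δₙ. Helly's theorem therefore gives a finite positive nonincreasing subsequential limit. Its right-continuous version Γ satisfies

$$\Gamma(s)=\Gamma(s+\lambda)+\Gamma(s+\mu) \tag{9}$$

outside a countable set, hence everywhere.

We now use the classical extreme-point argument of Choquet and Deny. The positive nonincreasing solutions G of (9) with G(0) = 1 form a convex set. It is compact in the topology of pointwise convergence, because G(s) ≤ 2G(s+κ). The identity

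$$G=G(\lambda)\frac{G(\cdot+\lambda)}{G(\lambda)}+G(\mu)\frac{G(\cdot+\mu)}{G(\mu)}$$

writes G as a convex combination of two members of this set.

So an extreme point satisfies G(s+d) = G(d)G(s) for d = λ, μ, and hence for all d∈Λ. A monotone positive character of a subgroup of ℝ is an exponential, and (9) forces G(d) = e^{−rd}. By the Krein–Milman theorem, (8) holds on the whole set, and so it holds for Γ.

If Λ is dense, then Γ(s) = Ce^{−rs}, and C = 1 because Gₙ(0) = 1. Pointwise convergence of monotone functions to a continuous limit is locally uniform. ∎

**Proposition 8.** Suppose λ/μ is irrational and f has δₙ-charts φₙ with δₙ→0. Then the weak solution t is unique up to a factor and is continuous. Moreover, t(x) = t(y) whenever

$$D_n(x,y):=\max_{w\in S(x,\varphi_n(0))}|\varphi_n^{-1}(wy)-\varphi_n^{-1}(wx)|\longrightarrow0 .$$

*Proof.* Fix x and take n large. For w∈S(x,φₙ(0)) we have φₙ⁻¹(wx)∈[0,M]. If t₁ and t₂ are weak solutions, then (7) and Lemma 7 give

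$$\frac{t_1(x)}{t_2(x)}=(1+o(1))\,\frac{t_1(\varphi_n(0))}{t_2(\varphi_n(0))}.$$

The last quotient does not depend on x, so t₁/t₂ is constant.

Let εₙ be the supremum of |log Gₙ(s)+rs| on [−1,M+1], so that εₙ→0. If Dₙ(x,y) ≤ 1, termwise comparison in (7) gives

$$|\log t(x)-\log t(y)|\le rD_n(x,y)+2\varepsilon_n .$$

This proves the last assertion. For fixed n we have Dₙ(x,y)→0 as y→x, since only finitely many words occur. Letting first y→x and then n→∞ proves continuity. ∎

## 4. Proof of Theorem 2(b)

Assume that p(1) = 1 and that p is not the identity on any left neighbourhood of 1.

Consider the complete space of continuous nondecreasing functions on [0,1] that fix 0 and 1. Inside it, 𝓕ₚ is defined by countably many G_δ conditions: f < min{id,p} on each [1/n,1−1/n], and "f(x)<f(y) or f(y)=0" for rational x<y. So 𝓕ₚ is a Baire space. It is nonempty because it contains xp(x). Convergence in 𝓕ₚ implies locally uniform convergence of α and β on (0,1).

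### Step 1. Coordinates in which p is almost a translation

There is a sign θ∈{1,−1} with the following property. For all b<1 and N, there is an orbit x₀,…,x_N of p in (b,1) that is strictly increasing if θ = 1 and strictly decreasing if θ = −1. To see this, distinguish two cases.

- Suppose p(x)<x at points arbitrarily near 1. Such an x has a preimage x′∈(x,1), and p(x′)<x′. Repeating this gives the orbit, with θ = −1.
- Otherwise p ≥ id near 1, and we take θ = 1. If p has no fixed point in some (b′,1), use a forward orbit. If not, choose a fixed point l∈(b,1) and x∈(l,1) with p(x)>x. Then x has a preimage x′∈(l,x), and p(x′)>x′. Repeat.

Subdivide the interval between x_{N−1} and x_N into m parts, and choose successive preimages of the division points. This gives a strictly monotone sequence z₀,…,z_{Nm} with z_{im} = xᵢ and p(z_j) = z_{j+m}. Take an increasing homeomorphism φ:ℝ→(0,1) with φ(θ(j/m−N/2)) = z_j. For any prescribed b, K and m, a large N gives, by monotonicity of p,

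$$\varphi(-K)>b,\qquad |\varphi^{-1}p\varphi(s)-s-\theta|\le1/m\quad(|s|\le K+2). \tag{10}$$

For the rest of this section put λ = √2 and μ = √2+θ. Their ratio is irrational.

### Step 2. A generic curve has exactly one completion

For 0<x<y<1 and 0<δ<1, let U(x,y,δ) be the set of f∈𝓕ₚ for which there are a δ-chart φ and k≥0 with

$$\alpha^kx<\varphi(0),\qquad \alpha^ky>\varphi(1).$$

This set is open. We show that it is dense.

Let f₀∈𝓕ₚ, and take b<1 with b > max{x,1−δ} and f₀(b)>0. Choose φ as in (10), with K = 1/δ+10 and m > max{3,1/δ}. Define

$$f_1=f_0\text{ on }[0,b],\qquad f_1(\varphi(s+\lambda))=\varphi(s)\ \ (|s|\le K),\qquad f_1(1)=1.$$

The middle piece lies strictly below p̃ = min{id,p}, because √2−1−1/m>0. Its values exceed f₀(b). On each of the two remaining gaps [u₁,u₂], with endpoint values v₁<v₂, put

$$f_1(u)=v_1+(v_2-v_1)\,\frac{u-u_1}{u_2-u_1}\cdot\frac{\tilde p(u)-v_1}{\tilde p(u_2)-v_1}.$$

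Since v₁<p̃(u₁) and v₂≤p̃(u₂), this is strictly increasing and is less than p̃(u) for u<u₂. Thus f₁∈𝓕ₚ, and α₁φ(s) = φ(s+λ) for |s|≤K.

Some iterate α₁ʲx equals φ(s₀) with −K ≤ s₀ < −K+λ. Since α₁ʲy > φ(s₀) and 1.2<λ, there is an increasing homeomorphism H ≥ id of [0,1], equal to the identity outside φ([s₀,s₀+λ]), with H(α₁ʲy) > φ(s₀+1.2).

Put f = H⁻¹∘f₁. This is a p-curve with α = α₁H, and H fixes the α₁-orbit of x. Choose i≥1 with s₁ := s₀+iλ+0.1∈[0,2). Then

$$\alpha^{j+i}x=\varphi(s_1-0.1),\qquad \alpha^{j+i}y\ge\alpha_1^iH\alpha_1^jy>\varphi(s_1+1.1).$$

By (10), φ(·+s₁) is a δ-chart for f. Hence f∈U(x,y,δ). Since f = f₀ on [0,b], we have ‖f−f₀‖ ≤ 1−f₀(b), which is arbitrarily small. This proves density.

Let 𝒢 be the intersection of the sets U(x,y,1/n) over rational x<y and n≥2. It is a dense G_δ. For f∈𝒢, Proposition 8 shows that the weak solution t is unique up to a factor and is continuous. Fix rational x<y, and let φₙ, kₙ witness f∈U(x,y,1/n). By Lemma 7, for large n,

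$$t(\alpha^{k_n}x)\ge t(\varphi_n(0))>t(\varphi_n(1))\ge t(\alpha^{k_n}y).$$

By (6), t(x)>t(y). So t is strictly decreasing, and f has exactly one completion. Its generator is given by (5).

### Step 3. Curves with no completion are dense

It suffices to approximate a given f₀∈𝒢. Let α₀, β₀, γ₀ be its maps, and let φₙ be δₙ-charts for f₀ with δₙ<1/4 and δₙ→0.

Choose e₀<e₁<⋯→1, with e₀ as near 1 as we wish, so that with Jᵢ = [eᵢ,eᵢ₊₁]:

1. γ₀(eᵢ) > eᵢ₊₁;
2. φₙ⁻¹(Jᵢ) has length less than δₙ whenever it meets [−1/δₙ,1/δₙ];
3. each eᵢ has at most one preimage under p.

This is possible. The intervals φₙ([−1/δₙ,1/δₙ]) form a locally finite family in (0,1), so conditions 1 and 2 only require a small mesh on each compact set. Condition 3 excludes countably many values.

By condition 3 we can choose dᵢ∈int Jᵢ such that neither α₀dᵢ nor β₀dᵢ is a partition point. By condition 1 these two points lie in intervals J_k with k>i. So each J_k contains only finitely many of them. Choose a nondegenerate compact interval C_k ⊂ int J_k containing them in its interior. Then choose a nondegenerate compact interval Cᵢ′ ⊂ int Jᵢ around dᵢ, so small that each of α₀(Cᵢ′) and β₀(Cᵢ′) lies in some C_k.

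Let H be an increasing homeomorphism of [0,1] that is the identity on [0,e₀], fixes every eᵢ, and maps Cᵢ onto Cᵢ′. Put f = H⁻¹∘f₀, so that α = α₀H and β = β₀H. By condition 1 these maps exceed the identity on (0,1). Thus f∈𝓕ₚ, and ‖f−f₀‖ ≤ 1−e₀.

By condition 2, φₙ is a 2δₙ-chart for f. Every word in α, β maps C₀ into a single C_k. Hence, by condition 2 again, Dₙ(x,y) < δₙ for x,y∈C₀ and large n. By Proposition 8, every weak solution is constant on C₀. So f has no completion. ∎

## 5. Proof of Theorem 3

Put A = σασ⁻¹ and B = σβσ⁻¹. Differentiability at 1 gives A(s)−s→λ and B(s)−s→μ as s→∞. So for any sequence sₙ→∞, the maps φₙ(s) = σ⁻¹(s+sₙ) are, for large n, δₙ-charts with δₙ→0. Note that μ/λ = 1−log P/log F.

Suppose f is Dini at 1, and write u = 1−x. Then α′(x) = F⁻¹(1+O(ω(u))) and 1−αx = F⁻¹u(1+O(ω(u))). Also A′(σx) = α′(x)·x(1−x)/(αx·(1−αx)). Consequently, for s≥s₀ with s₀ large,

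$$|A(s)-s-\lambda|+|\log A'(s)|\le\varepsilon(s):=C\big(\omega(e^{-s})+e^{-s}\big). \tag{11}$$

If p is also Dini at 1, the same estimate holds for B and μ, with a common ω. Enlarge s₀ so that A(s), B(s) ≥ s+κ for s≥s₀. The function ε is decreasing and integrable on [s₀,∞). Therefore

$$R(s):=\sum_{k\ge0}\varepsilon(s+k\kappa)$$

is finite and decreases to 0.

### Part (a)

By Proposition 8 and Lemma 6, the weak solution t is unique up to a factor, continuous, and given by (5). It remains to decide when it is strictly decreasing. For given x<y, the inequality in (4) is equivalent to

$$\limsup_{|w|\to\infty}\big(\sigma(wy)-\sigma(wx)\big)>0.$$

If this fails, then Dₙ(x,y)→0, because the minimal length of a word in S(x,φₙ(0)) tends to infinity. So t(x) = t(y).

If it holds, choose η>0 and words wₙ with |wₙ|→∞ and σ(wₙy)−σ(wₙx) ≥ η. Use the charts with sₙ = σ(wₙx). Then t(wₙy)/t(wₙx) ≤ Gₙ(η) → e^{−rη} < 1, and (6) gives t(x)>t(y).

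Finally, let f be Dini at 1. By (11), (Aⁿ)′ ≥ e^{−R(s₀)} on [s₀,∞) for all n. Since α is strictly increasing, the words αⁿ verify (4). ∎

### Part (b)

Put Zₙ(x) = σ(Wₙx)−ℓ(Wₙ). By (11) and its analogue for B, the sequence Zₙ(x) converges for every choice of letters, and

$$|Z(x)-Z_n(x)|\le R(\sigma(W_nx))\qquad\text{whenever }\sigma(W_nx)\ge s_0. \tag{12}$$

The convergence is uniform in the letters and locally uniform in x. Thus Z is continuous and nondecreasing in x, and it is locally bounded uniformly in the letters. The derivative bound in (11) gives

$$Z(y)-Z(x)\ge e^{-R(s_0)}(\sigma y-\sigma x)\qquad(s_0\le\sigma x<\sigma y). \tag{13}$$

Let Γ be any positive nonincreasing function satisfying (8). We have Z(x) = Z′(ξ₁x)−ℓ(ξ₁), where Z′ is a copy of Z independent of ξ₁. Conditioning on ξ₁ and using (8) shows that t_Γ is a weak solution. By (12) with n = 0,

$$\Gamma(s+R(s))\le t_\Gamma(\sigma^{-1}s)\le\Gamma(s-R(s))\qquad(s\ge s_0). \tag{14}$$

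*Every Γ in the statement gives a generator.* Its discontinuities form a countable set disjoint from 𝒜. So for each x, Z(x) almost surely avoids them, and dominated convergence shows that t_Γ is continuous. By (13), t_Γ is strictly decreasing near 1. By (6) with w = αⁿ, it is strictly decreasing everywhere.

*Injectivity.* By (14) and (8), e^{rkh}t_Γ(σ⁻¹(s+kh)) → Γ(s) as k→∞, at each continuity point s of Γ. These values determine the right-continuous function Γ.

*Surjectivity.* Let t be a generator for f. Apply Lemma 7 to the charts φ_k(s) = σ⁻¹(s+kh), and pass to a subsequence with limit Γ. Put c_k = e^{rkh}t(φ_k(0)).

Fix x and 0<η<1. Use monotonicity and a fine finite net of continuity points of Γ. For large k in the subsequence this gives

$$(1-\eta)\Gamma(s+\eta)\le G_k(s)\le(1+\eta)\Gamma(s-\eta)\qquad(0\le s\le M).$$

For w∈S(x,φ_k(0)), the upper bound and (8) yield

$$t(wx)\le(1+\eta)\,c_k\,e^{-r\ell(w)}\,\Gamma\big(\sigma(wx)-\ell(w)-\eta\big),$$

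and there is a corresponding lower bound.

The events {W_{|w|} = w}, for w∈S(x,φ_k(0)), partition the probability space and have probabilities e^{−rℓ(w)}. On such an event, (12) gives |Z(x)−σ(wx)+ℓ(w)| ≤ R(kh) ≤ η for large k. Summing by (7),

$$(1-\eta)\,c_k\,\mathbb E\,\Gamma(Z(x)+2\eta)\le t(x)\le(1+\eta)\,c_k\,\mathbb E\,\Gamma(Z(x)-2\eta).$$

Hence c_k has a limit in (0,∞) along a further subsequence. Multiply Γ by this limit. Letting k→∞ and then η→0, we obtain for all x

$$t_\Gamma(x)\le t(x)\le t^-_\Gamma(x):=\mathbb E\,\Gamma(Z(x)-).$$

For x<y near 1, (13) gives t_Γ⁻(y) ≤ t_Γ(x). So

$$t(y)\le t_\Gamma^-(y)\le t_\Gamma(x)\le t(x).$$

Since t is continuous, t_Γ = t = t_Γ⁻ near 1. All three functions satisfy (1), so they agree everywhere.

The equality t_Γ = t_Γ⁻ shows that Γ has no jump in 𝒜. If Γ were constant on an interval, it would be constant on each translate of that interval by kh. Then (14) would make t constant on some interval. So Γ is strictly decreasing. ∎

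## 6. Proof of Theorem 4

The construction is in the spirit of Denjoy's wandering intervals. Put φ(s) = exp(−2^{−s}), so that pφ(s) = φ(s−1). For integers 0≤j≤n put

$$c_{n,j}=n\sqrt2-j,\qquad \rho_n=\frac1{100(n+1)},\qquad I_{n,j}=[c_{n,j}-\rho_n,\ c_{n,j}+\rho_n].$$

Since c_{n,j} ≥ (√2−1)n, the intervals with centres c_{n,j} and radii 2ρₙ form a locally finite family.

They are also pairwise disjoint. Distinct centres with the same n are at least 1 apart. Suppose n<n′ and the distance d between c_{n,j} and c_{n′,j′} is less than 1. Then (√2−1)n′ < √2n+1, so n′ < 4(n+1). Write d = |k√2−m| with k = n′−n and m∈ℤ. Since |k√2+m| < 4k and |2k²−m²| ≥ 1,

$$d>\frac1{4k}>\frac1{16(n+1)}>4\rho_n .$$

Let χ be a smooth even function that equals 1 on [−1,1], is supported in [−2,2], and is nonincreasing on [0,∞). Put ψ(v) = vχ(v), so that ψ′≤1 and |ψ|≤2. Define

$$A(s)=s+\sqrt2-\sum_{0\le j\le n}(\rho_n-\rho_{n+1})\,\psi\!\left(\frac{s-c_{n,j}}{\rho_n}\right).$$

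We have (ρₙ−ρₙ₊₁)/ρₙ = 1/(n+2). So A is smooth, A′ ≥ 1/2, and |A(s)−s−√2| ≤ 1/100. On the support of the term (n,j) we have s ≤ √2n+1. Therefore, as s→∞,

$$A'(s)=1+O(1/s),\qquad A(s)=s+\sqrt2+O(1/s^2).$$

Put f = φA⁻¹φ⁻¹, with f(0) = 0 and f(1) = 1. It is a p-curve, because A(s)>s+1. It is smooth on (0,1) and equals x^F near 0, where F = 2^{√2}. Moreover

$$f'(\varphi(As))=\frac{\varphi'(s)}{\varphi'(As)\,A'(s)}=F+O(1/s).$$

Since 1−φ(s) ~ 2^{−s}, f has the stated regularity. The corner is hyperbolic, and log P/log F = 1/√2.

In the coordinate s, the maps α and β are A and A−1. They send I_{n,j} onto I_{n+1,j} and I_{n+1,j+1} respectively. So every word of length n maps I_{0,0} onto an interval of length 2ρₙ→0. Thus (4) fails for x,y∈φ(I_{0,0}). By Theorem 3(a), f has no completion. ∎

## 7. Proof of Theorem 5

By Theorem 2(a) we may assume q = 1. Then f′(1) ≥ 1, so the maps

$$\bar\alpha(u)=1-\alpha(1-u),\qquad \bar\beta(u)=1-\beta(1-u)$$

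are analytic at 0. For small u>0, both take values in (0,u).

### Case 1: p′(1)>0

We find a coordinate in which both maps are concave. For $g\in\{\bar\alpha,\bar\beta\}$ we have 0<g′(0)≤1. Consider the function

$$Q_g(u)=\log g'(u)-K\log\frac{g(u)}u+N(u-g(u)),$$

which is analytic at 0.

- If g′(0) = 1, write g(u) = u−bu^{k+1}+⋯ with b>0. Then Q_g(u) = b(K−k−1)u^k+O(u^{k+1}) for every N.
- If g′(0)<1, then for each K we have Q_g′(0)>0 once N is large.

Choose first K>1 large and then N large. Then both functions Q_g are increasing for small u>0.

Put $\zeta(u)=\int_u^1v^{-K}e^{-Nv}\,dv$. This function is decreasing, and ζ(0+) = ∞. We have (ζgζ⁻¹)′(ζ(u)) = e^{Q_g(u)}. Hence $A=\zeta\bar\alpha\zeta^{-1}$ and $B=\zeta\bar\beta\zeta^{-1}$ are increasing, concave and greater than the identity on some [s₀,∞) with s₀>0.

Summing over words in A and B, define on this half-line

$$G_z(s)=\sum_w\,(z-ws)_+ .$$

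Only finitely many terms are nonzero, and each is convex and nonincreasing. Also

$$G_z(s)=(z-s)_++G_z(As)+G_z(Bs).$$

As z→∞, each term of G_z(s₀)/z tends to 1, so G_z(s₀)/z→∞. By Helly's theorem, G_z/G_z(s₀) has a pointwise limit G along some sequence z→∞. This limit is convex, nonincreasing and nonnegative, with G(s₀) = 1 and G = G∘A+G∘B.

The bound G ≤ 2G∘min{A,B} shows that G>0. The equation shows that G(∞) = 0. A positive convex function tending to 0 is strictly decreasing, and it is continuous on (s₀,∞). Now apply Theorem 1(a) to t(x) = G(ζ(1−x)).

### Case 2: p′(1) = 0

Here $\bar\beta(u)\sim bu^k$ with b>0 and k≥2. Let t be a weak solution, which exists by Lemma 6. By Theorem 1(a), it suffices to show that t is strictly decreasing and continuous near 1.

Put $d(u)=\log(u/\bar\alpha u)$. Then d(u) ~ b′u^j for some b′>0 and integer j≥0, and $d(\bar\alpha u)\sim d(u)$. Since $u\bar\beta'(u)/\bar\beta(u)\to k$,

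$$\log\frac{\bar\beta u}{\bar\beta\bar\alpha^2u}\sim2k\,d(u),\qquad \log\frac{\bar\beta u}{\bar\alpha^3\bar\beta u}\sim3\,d(\bar\beta u)\le(3+o(1))\,d(u).$$

As 2k>3, we can choose a<1 such that

$$\beta\alpha^2\ge\alpha^3\beta\ \text{ on }[a,1),\qquad \frac{u\bar\beta'(u)}{\bar\beta(u)}\ge\frac32\quad(0<u\le1-a). \tag{15}$$

*Strict monotonicity.* Let a≤x<y<1. By (15),

$$\log\frac{1-\beta^nx}{1-\beta^ny}\ge\Big(\frac32\Big)^n\log\frac{1-x}{1-y}\longrightarrow\infty .$$

Since d is bounded near 0, we get βⁿy ≥ αβⁿx for large n. Then t(βⁿx) > t(αβⁿx) ≥ t(βⁿy), and (6) gives t(x)>t(y).

*Continuity.* Put J(x) = t(x−)−t(x+) on (a,1). Both α and β are continuous and strictly increasing there, so J = J∘α+J∘β. Since t and J tend to 0 at 1,

$$t(x)=\sum_{n\ge0}t(\beta\alpha^nx),\qquad J(x)=\sum_{n\ge0}J(\beta\alpha^nx). \tag{16}$$

For m≥1 put K_m = sup_{x>a} J(α^m x)/t(x). Because J∘α ≤ J, the sequence K_m is nonincreasing, and

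$$mJ(\alpha^mx)\le\sum_{i=1}^mJ(\alpha^ix)\le t(x).$$

So K_m ≤ 1/m.

By (15), βα^{2m} ≥ α^{3m}β on [a,1). For y>a we can therefore write βα^{2m}y = α^{3m}y′ with y′ ≥ βy. This gives

$$J(\beta\alpha^{2m}y)\le K_{3m}\,t(y')\le K_{3m}\,t(\beta y).$$

Sum over y = αⁿx, n≥0, and use (16). The result is K_{2m} ≤ K_{3m}.

For m≥2 it follows that K_{2m} ≤ K_{3m} ≤ K_{2m+2}. Hence K₄ ≤ lim K_{2m} = 0. So t is continuous on (α⁴a,1). ∎
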